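\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cat}{\mathcal{C}}
\newcommand{\dc}{\mathcal{D}}
\newcommand{\vc}{\mathcal{V}}
\newcommand{\zc}{\mathcal{Z}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\ab}{\mathbb{A}}
\newcommand{\cb}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fp}{\mathbf{F}}
\newcommand{\vdim}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
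\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title[Cluster characters and constructible cones]
{Cluster characters: The multiplication formula without a
constructibility hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Hom-finite triangulated category over an
algebraically closed field has constructible cones in the sense of
Palu. No enhancement is assumed. As a consequence, Palu's
multiplication formula for cluster characters and its refinement by
Keller--Plamondon--Qin hold in every Hom-finite complex 2-Calabi--Yau
triangulated category with a cluster tilting object. The hypothesis
also disappears from the extriangulated formula of Ding--Xu--Zhou.
The method extends beyond Hom-finite categories: we prove the refined
formula for Plamondon's cluster character, for any quiver with
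potential, Jacobi-finite or not.
\end{abstract}

\maketitle

\section*{Introduction}

Cluster characters, which go back to Caldero and Chapoton~\cite{CC},
turn objects of a 2-Calabi--Yau category into Laurent polynomials.
Caldero and Keller~\cite{CK} discovered, for Dynkin quivers, that the
product of the characters of two objects can be computed by
integrating the characters of their extensions with respect to the
Euler characteristic. Formulae of this kind were then obtained by
Geiss--Leclerc--Schr\"oer~\cite{GLS} for preprojective algebras, and
by Xiao--Xu~\cite{XX} and Xu~\cite{Xu} for acyclic quivers.
Palu~\cite{P2} proved one for the character~\cite{P1} attached to a
cluster tilting object in a Hom-finite 2-Calabi--Yau triangulated
category. Keller, Plamondon and Qin~\cite{KPQ} refined it by allowing
any subspace of the extension space, and Ding, Xu and Zhou~\cite{DXZ}
recently carried the refinement over to Frobenius extriangulated
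categories.

The theorems of \cite{P2}, \cite{KPQ} and \cite{DXZ} all assume that
the category has \emph{constructible cones}. Without some information
of this kind, their integrals are not even known to be defined. Palu
verified the assumption for stable categories of Hom-finite Frobenius
categories and for the generalized cluster categories of
Amiot~\cite{A}, by computing cones in a model. However, the axioms of
a triangulated category give no rule for choosing cones in families,
and linear triangulated categories need not have a model~\cite{RV2};
see also~\cite{DM,HL} for exotic finite examples. In the Hom-infinite
setting, the formulae of Plamondon~\cite{Pl} concern extension spaces
of dimension one.

We show here that the assumption always holds
(theorem~\ref{theo: cones}), so that the multiplication formula is
unconditional (theorem~\ref{theo: mf}). We also prove the formula for
Plamondon's character, with extension spaces of any dimension
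(theorem~\ref{theo: infinite}).

The proof of constructibility has two steps. Along a line, all the
cones can be read off from a single pencil of morphisms $x-\lambda y$
between two fixed objects, up to an error which lies in a unipotent
group. With several parameters, the same construction would call for
coherence data that a triangulated category does not provide;
compare the obstructions to lifting field actions in~\cite{RV1}. We
pass instead from lines to affine spaces by interpolation, in the
spirit of the algebraic versions of Hartogs' theorem~\cite{Palais}.

Section~\ref{section: notations} contains the notations and the main
statements. Constructibility is established in
section~\ref{section: constr}. In section~\ref{section: proof}, we
deduce a multiplication formula for $F$-polynomials, which implies
theorem~\ref{theo: mf}. In section~\ref{section: other}, we apply it
to the characters of Plamondon and of Wang--Wei--Zhang.

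\section{Notations and main results}\label{section: notations}

Let $k$ be an algebraically closed field. Categories and functors are
$k$-linear, and modules are right modules. A map between varieties is
\emph{constructible} if its source has a finite partition into locally
closed subsets on each of which it is a morphism. A function with
values in an abelian group is constructible if it has finitely many
fibres, all constructible. Let $\cat$ be a triangulated category. For
a triangle
\begin{equation}\label{eq: triangle}
M\xrightarrow{\;i\;}Y\xrightarrow{\;p\;}L\xrightarrow{\;\eps\;}\Sigma M,
\end{equation}
we write $\mt(\eps)$ for the isomorphism class of $Y$.

\subsection{Constructible cones}

Assume that $\cat$ is Hom-finite. For an object $T$, put $B=\End(T)$
and $F=\cat(T,?)$. The triangle \eqref{eq: triangle} gives a sequence
of $B$-modules
\[
FM\longrightarrow FY\longrightarrow FL\longrightarrow F\Sigma M .
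\]
Its isomorphism class is an orbit, under base change, in the variety
of sequences of three composable maps between $B$-module structures on
spaces $k^{d_1},\dots,k^{d_4}$. Following \cite[section 1.3]{P2}, the
category $\cat$ has \emph{constructible cones} if, for all $T$, $L$
and $M$, some constructible map on $\cat(L,\Sigma M)$ sends each
$\eps$ to a point of this orbit.

\subsection{The cluster character}\label{ssection: character}

Assume moreover that $k=\cb$, that $\cat$ is Krull--Schmidt and
2-Calabi--Yau, and that $T=T_1\oplus\dots\oplus T_n$ is a basic
cluster tilting object. With the notations of \cite[section 1]{P2},
the character of $M$ is
\[
X_M=x^{-\coind M}\sum_e\chi(\Gr_eFM)\,\hat y^{\,e},
\qquad
\hat y^{\,e}=\prod_{j=1}^n x_j^{\langle S_j,e\rangle_a}.
\]
We only need to know that $\langle S_j,e\rangle_a$ is additive in the
dimension vector $e$, that the coindex is additive on direct sums, and
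that every triangle \eqref{eq: triangle} satisfies
\begin{equation}\label{eq: coind}
x^{-\coind Y}=x^{-\coind(L\oplus M)}\;\hat y^{\,\vdim\Ker Fi}.
\end{equation}
This is \cite[lemma 2.6]{P2}, in which constructibility plays no role.

For a constructible function $f$ on a constructible set $Z$, put
$\int_Zf=\sum_a\chi(Z\cap f^{-1}(a))\,a$. We will use Fubini's
theorem~\cite[section 4.1]{Dim}: integrating a constructible function
along the fibres of a constructible map of complex varieties gives a
constructible function with the same integral.

\subsection{Main results}

\begin{theo}\label{theo: cones}
Every Hom-finite triangulated category over an algebraically closed
field has constructible cones.
\end{theo}

For a subspace $\vc$ of $\cat(L,\Sigma M)$, let
$\vc^\perp\subseteq\cat(M,\Sigma L)$ be its orthogonal for the
2-Calabi--Yau pairing.

\begin{theo}\label{theo: mf}
Let $\cat$ and $T$ be as in section~\ref{ssection: character}, and let
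$L$, $M$ be any objects. The function $[\eps]\mapsto X_{\mt(\eps)}$ is
constructible on $\pb\cat(L,\Sigma M)$, and for every subspace $\vc$
of $\cat(L,\Sigma M)$ we have
\begin{equation}\label{eq: mf}
\chi(\pb\vc)\,X_LX_M=\int_{[\eps]\in\pb\vc}X_{\mt(\eps)}
+\int_{[\eta]\in\pb\cat(M,\Sigma L)\setminus\pb\vc^\perp}X_{\mt(\eta)}.
\end{equation}
\end{theo}

For categories with constructible cones, this is
\cite[theorem 2.10]{KPQ}, and the case $\vc=\cat(L,\Sigma M)$ is
\cite[theorem 1.1]{P2}. Unlike theorem~\ref{theo: cones}, the formula
does not extend to all characteristics
(remark~\ref{rem: characteristic}).

\section{Constructibility}\label{section: constr}

\subsection{A more precise statement}

In this section, $\cat$ is any triangulated category, $B$ is any
$k$-algebra, and $H$ is a homological functor from $\cat$ to
$B$-modules. We fix objects $L$ and $M$ such that:
\begin{itemize}
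\item[(i)] $L$ and $M$ are finite direct sums of objects with local
endomorphism rings;
\item[(ii)] $\cat(L,\Sigma M)$, $HL$ and $HM$ are finite-dimensional;
\item[(iii)] $\bar B=B/I^2$ is finite-dimensional, where $I$ is the
annihilator of $HL\oplus HM$.
\end{itemize}
If $Y$ is an extension of an object of $\add L$ by an object of
$\add M$, then $HY$ is a finite-dimensional $\bar B$-module. We will
freely replace $L$ and $M$ by objects of $\add L$ and $\add M$,
keeping the same algebra $\bar B$.

Let $\mathcal X$ be the variety of triples $(E,i',p')$, where $E$ is a
$\bar B$-module structure on $k^d$, with $d\leq\dim HL+\dim HM$, and
where $i':HM\to E$ and $p':E\to HL$ are $\bar B$-linear. Isomorphisms
of such triples are required to be the identity on $HM$ and on $HL$.

\begin{theo}\label{theo: precise}
There are constructible maps
$\varphi,\varphi':\cat(L,\Sigma M)\to\mathcal X$ such that, for every
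triangle \eqref{eq: triangle}:
\begin{itemize}
\item[a)] $\varphi(\eps)\simeq(HY,Hi,H(gp))$ for some automorphism $g$
of $L$;
\item[b)] $\varphi'(\eps)\simeq(HY,H(ih),Hp)$ for some automorphism
$h$ of $M$.
\end{itemize}
\end{theo}

Nothing is claimed about the way $g$ and $h$ depend on $\eps$. The
proof does not use the octahedral axiom.

\subsection{Admissible extensions}\label{ssection: admissible}

We write $\rad$ for the radical of $\cat$. It is an ideal, the
elements of $1+\rad(L,L)$ are invertible, and a morphism between
finite sums of objects with local endomorphism rings is radical if and
only if none of its matrix entries is invertible.

For $\eps:L\to\Sigma M$, put
\[
K_\eps=\Ker H\eps,\qquad N_\eps=\im H\Sigma^{-1}\eps,\qquad
C_\eps=HM/N_\eps .
\]
The exact sequence $0\to C_\eps\to HY\to K_\eps\to0$ has a class
$\xi_\eps\in\Ext^1_{\bar B}(K_\eps,C_\eps)$, which is independent of
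the chosen triangle. A \emph{morphism} from $\eps$ to
$\eps':L'\to\Sigma M'$ is a pair $a:L\to L'$, $b:M\to M'$ with
$\eps'a=(\Sigma b)\eps$. It extends to a morphism of triangles, so
that
\begin{equation}\label{eq: natural}
b_*\xi_\eps=a^*\xi_{\eps'} .
\end{equation}
Let $G_\eps$ be the group of those $g\in1+\rad(L,L)$ for which $Hg$
preserves $K_\eps$. An extension of $K_\eps$ by $C_\eps$ is
\emph{admissible} if its class is $g^*\xi_\eps$ for some
$g\in G_\eps$. The associated triple is then isomorphic to
$(HY,Hi,H(g^{-1}p))$, as required in part a) of the theorem.

Let us put coordinates on these extensions. Let $s\mapsto\eps(s)$ be a
morphism from an irreducible variety $S$ to $\cat(L,\Sigma M)$. We
write $K_s$ for $K_{\eps(s)}$, and so on. By (ii), the subspaces $K_s$
and $N_s$ are the kernel and the image of finite matrices which are
regular in $s$. After shrinking $S$, we may therefore assume that
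these matrices have constant rank, and that $K_s$, $N_s$ and a
complement of $N_s$ in $HM$ have bases which are regular in $s$. We
thus identify $K_s$ with $k^a$ and $C_s$ with $k^b$. The group $G_s$
acts on $k^a$ through $1+\mathfrak r_s$, where $\mathfrak r_s$ is a
linear space of $\bar B$-linear endomorphisms. This space is obtained
by restriction to $K_s$ from
$\{x\in H(\rad(L,L))\mid H\eps(s)\,x\,K_s=0\}$, which is again the
kernel of a regular matrix. So we may also assume that $\mathfrak r_s$
is spanned by finitely many matrices which are regular in $s$. We then
say that $S$ is \emph{prepared}.

An extension of $K_s$ by $C_s$, with a linear splitting, is described
by a cocycle $z$ in the space
$\zc=\Hom_k(\bar B,\Hom_k(k^a,k^b))$, through the rule
\[
(c,v)\beta=(c\beta+z(\beta)v,\;v\beta),\qquad\beta\in\bar B .
\]
Changing the splitting adds a coboundary $\partial_sw$, where
$w\in\Hom_k(k^a,k^b)$ and $(\partial_sw)(\beta)v=(wv)\beta-w(v\beta)$.
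Pulling back along $g$ replaces $z(\beta)$ by $z(\beta)g$. Since
$(\partial_sw)g=\partial_s(wg)$, the transformations
$z\mapsto zg+\partial_sw$, for $g\in G_s$, form a group acting on
$\zc$. The orbit of any $z\in\zc$ is the affine subspace
\begin{equation}\label{eq: orbit}
z+\{zx+\partial_sw\mid x\in\mathfrak r_s,\ w\in\Hom_k(k^a,k^b)\}
=z+\im D(s,z),
\end{equation}
where the matrix $D(s,z)$ is regular in $(s,z)$. The cocycles of the
admissible extensions form one orbit, which we denote by $J_s$. Our
task is to choose a point of $J_s$ regularly in $s$.

\subsection{One-parameter families}

Let $R_j$ be the space of polynomials in $t$ of degree at most $j$,
and let $e_\lambda:R_j\to k$ be the evaluation at $\lambda\in k$.

\begin{lem}\label{lem: line}
Let $\eps(t)$ be a polynomial of degree at most $m$ with coefficients
in $\rad(L,\Sigma M)$, and put $n=m\dim HL+1$. There are
$\bar B$-modules $E'$ and $E''$ of dimension at most
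$(n+m+1)\dim(HL\oplus HM)$, and $\bar B$-linear maps
\[
x,y:E'\to E'',\qquad\alpha:HM\to E'',\qquad\theta:E''\to HL\otimes R_n,
\]
with the following property. For every $\lambda$ at which the rank of
$H\eps(\lambda)$ is maximal, the maps $\alpha$ and $e_\lambda\theta$
induce an admissible extension
\[
0\to C_{\eps(\lambda)}\to\Coker(x-\lambda y)\to K_{\eps(\lambda)}\to0 .
\]
\end{lem}

\begin{proof}
For $j=n-1$ and $j=n$, let $\eps_j$ be the multiplication by
$\eps(t)$, and choose a triangle
\[
M\otimes R_{j+m}\xrightarrow{\;i_j\;}Y_j\xrightarrow{\;p_j\;}
L\otimes R_j\xrightarrow{\;\eps_j\;}\Sigma M\otimes R_{j+m}.
\]
The multiplications by $t$ and by $1$ are morphisms from $\eps_{n-1}$
to $\eps_n$. Complete them arbitrarily to morphisms of triangles, with
middle components $x,y:Y_{n-1}\to Y_n$. Let $\sigma:k\to R_j$ be the
inclusion of the constants. The data of the lemma are $E'=HY_{n-1}$,
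$E''=HY_n$, the maps $Hx$ and $Hy$, $\alpha=H(i_n\sigma)$ and
$\theta=Hp_n$.

Fix $\lambda$. Write $\eps=\eps(\lambda)$, $e=e_\lambda$ and
$\phi=x-\lambda y$. Let $\mu$ be the multiplication by $t-\lambda$,
and let $r$ send a polynomial $f$ to $(f-f(\lambda))/(t-\lambda)$.
Then
\begin{gather*}
e\mu=0,\qquad r\mu=1,\qquad\mu r+\sigma e=1,\qquad
\eps_n\mu=\mu\eps_{n-1},\qquad e\eps_n=\eps e,\\
\phi\,i_{n-1}=i_n\mu,\qquad p_n\phi=\mu p_{n-1}.
\end{gather*}
Choose a triangle \eqref{eq: triangle} on $\eps$ and a morphism
$\pi_0:Y_n\to Y$ with $\pi_0i_n=ie$ and $p\pi_0=ep_n$. The composition
$\pi_0\phi$ need not vanish, and we first correct this. Since
$\pi_0\phi\,i_{n-1}=ie\mu=0$, we can write $\pi_0\phi=bp_{n-1}$. Since
$pbp_{n-1}=e\mu p_{n-1}=0$, we can write $pb=c\eps_{n-1}$. Put
\[
\pi=\pi_0-brp_n,\qquad g=1+cr\eps_n\sigma\in\End(L).
\]
As $\eps_n$ is radical, $g$ belongs to $1+\rad(L,L)$. We claim that
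\begin{equation}\label{eq: pi}
\pi\phi=0,\qquad\pi i_n=ie,\qquad p\pi=gep_n .
\end{equation}
The first two equalities are immediate. The third follows from
$p\pi=ep_n-c\eps_{n-1}rp_n$ and from
\[
\eps_{n-1}rp_n=r\eps_n\mu rp_n=r\eps_n(1-\sigma e)p_n
=-r\eps_n\sigma ep_n .
\]

We now apply $H$, and omit it from the notation for morphisms. Assume
that $\eps(\lambda)$ has the maximal rank $\rho$ on $HL$. Choose a
minor of size $\rho$ of $\eps(t)$ which does not vanish at $\lambda$.
Cramer's rule provides $\dim HL-\rho$ polynomial vectors in the kernel
of $\eps(t)$, of degree at most $m\rho\leq n$, whose values at
$\lambda$ are independent. Hence
$\im(ep_n)=e(\Ker\eps_n)=K_\eps$. By \eqref{eq: pi}, we get
$g(K_\eps)\subseteq\im p=K_\eps$, so that $g\in G_\eps$.

Put $E=\Coker\phi$. The map $ep_n$ induces a surjection $E\to K_\eps$
which vanishes on the image of $\alpha$. Since
$i_n-\alpha e=i_n\mu r=\phi\,i_{n-1}r$, the maps $i_n$ and $\alpha e$
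agree modulo $\im\phi$. In particular
\[
\alpha\,\Sigma^{-1}\eps=\alpha e\,(\Sigma^{-1}\eps_n)\sigma
\equiv i_n(\Sigma^{-1}\eps_n)\sigma=0,
\]
and $\alpha$ induces a map $C_\eps\to E$. This map is injective,
because $\pi\phi=0$ and $\pi\alpha=i$. Finally, let $z\in HY_n$
satisfy $ep_nz=0$. Then $p_nz=\mu w$ for some $w$, and
$\eps_{n-1}w=r\eps_np_nz=0$. Thus $w=p_{n-1}z'$ for some $z'$, and
$z-\phi z'$ lies in the image of $i_n$. So the class of $z$ in $E$
lies in the image of $\alpha$.

We have shown that $E$ is an extension of $K_\eps$ by $C_\eps$. By
\eqref{eq: pi}, the map $\pi$ induces a morphism of extensions
$E\to HY$ which is the identity on $C_\eps$ and is $g$ on $K_\eps$.
The class of $E$ is therefore $g^*\xi_\eps$.
\end{proof}

\subsection{Interpolation}

By an \emph{axis}, we mean a line of $\ab^d$ parallel to a coordinate
axis. A rational map from a line to a vector space has \emph{degree at
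most} $\delta$ if its coordinates are quotients of polynomials of
degree at most $\delta$. The dimension count in the next proof is the
classical one of rational interpolation; it is used on grids in a
similar way in~\cite{PS}.

\begin{lem}\label{lem: interpolation}
Let $S$ be a non-empty open subset of $\ab^d$ and $\zc$ a
finite-dimensional vector space. Let $D(s,z)$ be a matrix with columns
in $\zc$, regular on $S\times\zc$. Assume that, for each $s$, the
affine subspaces $z+\im D(s,z)$ are pairwise equal or disjoint, and
let $J_s$ be one of them. Assume that there is an integer $\delta$
with the following property:
\begin{itemize}
\item[$(\ast)$] for each axis $\ell$ and each $s_0\in\ell\cap S$, some
rational map $z:\ell\dashrightarrow\zc$ of degree at most $\delta$ is
regular at $s_0$ and satisfies $z(s)\in J_s$ for all $s$ in a
neighbourhood of $s_0$ in $\ell$.
\end{itemize}
Then there are a non-empty open subset $S'\subseteq S$ and a morphism
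$\tilde z:S'\to\zc$ such that $\tilde z(s)\in J_s$ for all $s\in S'$.
\end{lem}

\begin{proof}
Note that $J_s=z+\im D(s,z)$ for every $z\in J_s$. Let $r$ be the
largest dimension of the $J_s$. Choose a linear subspace $\zc_0$ of
codimension $r$ which is complementary to the direction of one of
them. Let $U$ be the non-empty set of those $s$ for which $\zc_0$ and
the direction of $J_s$ span $\zc$. For $s\in U$, the intersection
$J_s\cap\zc_0$ is a single point $w(s)$.

Let $\ell$ be an axis through $s_0\in U$, and take $z$ as in $(\ast)$.
Some $r$ columns of $D(s,z(s))$ span a complement of $\zc_0$ at
$s=s_0$, hence for all $s\in\ell$ near $s_0$. Such points $s$ lie in
$U$, and $w(s)$ is the projection of $z(s)$ to $\zc_0$ along these
columns. Therefore $U$ meets each axis in an empty or cofinite set. By
Cramer's rule, the restriction of $w$ to this set is regular, of
degree at most some $\delta'$ which is independent of the axis.

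It follows that $U$ contains a grid $X_1\times\dots\times X_d$ with
all $X_j$ infinite. Indeed, a non-empty finite grid in $U$ meets
finitely many axes of direction $j$, so that all but finitely many
elements of $k$ can be added to $X_j$. We start from one point and
enlarge the $X_j$ in turn.

Let $f$ be a coordinate of $w$. Choose $m$ such that
$2(m+1)^d>(m+\delta'+1)^d$. By counting dimensions, we find
polynomials $P$ and $Q$, not both zero and of degree at most $m$ in
each variable, such that $Qf-P$ vanishes on a subgrid whose sides have
$m+\delta'+1$ elements. On each axis, the function $Qf-P$ has a
numerator of degree at most $m+\delta'$. Enlarging the sides of the
subgrid one after the other, we see that $Qf-P$ vanishes on the whole
grid. As the grid is Zariski dense, $Q\neq0$. Doing this for each
coordinate, we obtain a rational map $\tilde z$ which agrees with $w$
on the grid, away from the zeros of the denominators.

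Let $S'\subseteq S$ be the non-empty open set where the denominators
do not vanish and where $D(s,\tilde z(s))$ has its maximal rank $r'$.
Let $S'_j$ be the set of points of $S'$ whose $l$-th coordinate lies
in $X_l$ for all $l>j$. We prove by induction on $j$ that
$\tilde z(s)\in J_s$ on $S'_j$. This is known for $j=0$. Let
$s_0\in S'_j$, let $\ell$ be the axis of direction $j$ through $s_0$,
and take $z$ as in $(\ast)$. The axis $\ell$ contains infinitely many
points of $S'_{j-1}$. At all but finitely many of them, both $z(s)$
and $\tilde z(s)$ lie in $J_s$, so that the matrix
\[
\big(D(s,\tilde z(s))\;\big|\;z(s)-\tilde z(s)\big)
\]
has rank at most $r'$. The same is then true at $s_0$, where the first
block has rank exactly $r'$. Thus $z(s_0)$ lies in
$\tilde z(s_0)+\im D(s_0,\tilde z(s_0))$, and this affine subspace
must be $J_{s_0}$. Since $S'_d=S'$, the proof is complete.
\end{proof}

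\subsection{Families of radical morphisms}

\begin{prop}\label{prop: polynomial}
Let $s\mapsto\eps(s)$ be a polynomial map from $\ab^d$ to
$\rad(L,\Sigma M)$. On some non-empty prepared open subset of $\ab^d$,
there is a regular map $\tilde z$ with $\tilde z(s)\in J_s$ for
all~$s$.
\end{prop}

\begin{proof}
Let $S$ be a non-empty prepared open subset. The rank of $H\eps(s)$ is
constant on $S$, hence maximal. By \eqref{eq: orbit} and
lemma~\ref{lem: interpolation}, it is enough to check $(\ast)$. Apply
lemma~\ref{lem: line} to the restriction of $\eps$ to an axis $\ell$
with coordinate $\lambda$, taking for $m$ the total degree of $\eps$.
Let $\lambda_0\in\ell\cap S$.

The surjection $e_\lambda\theta:E''\to K_\lambda=k^a$ has a linear
right inverse $\tau_\lambda$ which is regular near $\lambda_0$. Let
$\alpha_\lambda:k^b\to E''$ be the restriction of $\alpha$ to the
chosen complement of $N_\lambda$. The cocycle $z_\lambda\in J_\lambda$
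of $\Coker(x-\lambda y)$, for the splitting $\tau_\lambda$, is
uniquely determined by
\[
(\tau_\lambda v)\beta-\tau_\lambda(v\beta)\in
\alpha_\lambda\big(z_\lambda(\beta)v\big)+\im(x-\lambda y).
\]
This is a solvable linear system, whose matrix
$(\alpha_\lambda\mid x-\lambda y)$ has the constant rank $\dim E''-a$
on $\ell\cap S$. Hence Cramer's rule computes first $\tau_\lambda$ and
then $z_\lambda$ as rational maps which are regular at $\lambda_0$.
The sizes of the matrices involved, and the degrees in $\lambda$ of
their entries, are bounded independently of $\ell$ and $\lambda_0$. So
is the degree of $z_\lambda$.
\end{proof}

\begin{prop}\label{prop: subvariety}
Let $Z$ be an irreducible closed subvariety of $\rad(L,\Sigma M)$. On
some non-empty prepared open subset of $Z$, there is a regular map
$\tilde z$ with $\tilde z(\eps)\in J_\eps$ for all $\eps$.
\end{prop}

\begin{proof}
As $k$ is perfect, $k(Z)$ has a separating transcendence basis. So
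there is a finite \'etale morphism $f$ from a non-empty prepared
affine open subset $Z_0\subseteq Z$ onto a principal open subset
$S_0=\{u\neq0\}$ of some $\ab^d$, such that $k[Z_0]$ is free over
$k[S_0]$. A basis identifies the algebra $A_s$ of functions on the
fibre $f^{-1}(s)$ with a fixed space $k^q$. The inclusion of $Z_0$ is
an element of $\rad(L,\Sigma M)\otimes k[Z_0]$. Multiplication by this
element gives radical morphisms
\[
\eps'(s):L\otimes A_s\longrightarrow\Sigma M\otimes A_s
\]
which are regular in $s\in S_0$. For $\eps\in f^{-1}(s)$, let
$e_\eps:A_s\to k$ be the evaluation at $\eps$, and let
$j_\eps:k\to A_s$ send $1$ to the characteristic function of $\eps$.
They define morphisms $e_\eps:\eps'(s)\to\eps$ and
$j_\eps:\eps\to\eps'(s)$ with $e_\eps j_\eps=1$. Both are regular in
$\eps$, since the diagonal is open and closed in
$Z_0\times_{S_0}Z_0$.

For large $N$, the family $u^N\eps'$ is polynomial, and
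$\xi_{u(s)^N\eps'(s)}=u(s)^N\xi_{\eps'(s)}$ by \eqref{eq: natural}.
Proposition~\ref{prop: polynomial} thus gives, on a non-empty open
subset of $S_0$, cocycles $z'(s)$ which are regular in $s$ and have
classes $g^*\xi_{\eps'(s)}$ with $g\in G_{\eps'(s)}$. The cocycle
$\tilde z(\eps)=e_\eps\,z'(f(\eps))\,j_\eps$ is regular in $\eps$. By
\eqref{eq: natural}, its class is
\[
j_\eps^*\,g^*\,(e_\eps)_*\,\xi_{\eps'(s)}=(e_\eps gj_\eps)^*\xi_\eps .
\]
Since $e_\eps gj_\eps$ lies in $1+\rad(L,L)$ and preserves $K_\eps$,
this class is admissible.
\end{proof}

\subsection{Proof of theorems \ref{theo: precise} and
\ref{theo: cones}}

A regular family of cocycles defines a morphism to $\mathcal X$. By
proposition~\ref{prop: subvariety} and noetherian induction, a map
$\varphi$ as in part a) exists on $\rad(L,\Sigma M)$.

We reduce to this case by Gaussian elimination. Fix decompositions of
$L$ and $M$ as in (i). Given $\eps$, choose a maximal invertible
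square submatrix $\eps_{11}$ of its matrix, possibly empty. It
determines decompositions $L=L_1\oplus L_2$ and $M=M_1\oplus M_2$, and
\[
\eps=\begin{pmatrix}1&0\\ \eps_{21}\eps_{11}^{-1}&1\end{pmatrix}
\begin{pmatrix}\eps_{11}&0\\0&\bar\eps\end{pmatrix}
\begin{pmatrix}1&\eps_{11}^{-1}\eps_{12}\\0&1\end{pmatrix},
\qquad\bar\eps=\eps_{22}-\eps_{21}\eps_{11}^{-1}\eps_{12}.
\]
By maximality, no entry of $\bar\eps$ is invertible, so $\bar\eps$ is
radical. There are finitely many possible positions for $\eps_{11}$.
For each of them, the locus where $\eps_{11}$ is invertible and
$\bar\eps$ is radical is locally closed. On this locus, $\bar\eps$ and
the two outer factors are regular in $\eps$: indeed
$\cat(L_1,\Sigma M_1)$ is then isomorphic to the algebra $\End(L_1)$,
which is therefore finite-dimensional. A triangle on $\eps$ is
obtained from a triangle $M_2\to Y\to L_2\to\Sigma M_2$ on $\bar\eps$
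by composing with the projection $M\to M_2$, the inclusion $L_2\to L$
and the automorphisms of $M$ and $L$ given by the outer factors. The
same operations, applied to $\varphi(\bar\eps)$, define
$\varphi(\eps)$. This proves part a).

Part b) is the transpose of part a), applied to $\cat^{\mathrm{op}}$
and to the functor $\Hom_k(H?,k)$, with the roles of $L$ and $M$
exchanged. Theorem~\ref{theo: precise} is proved.

For theorem~\ref{theo: cones}, we may replace $\cat$ by its idempotent
completion, which is triangulated~\cite{BS}, Hom-finite and
Krull--Schmidt. Conditions (i)--(iii) then hold for $H=F$. By part b),
the triple $\varphi'(\eps)$, followed by $F\eps$, is a point of the
required orbit. \qed

\section{Proof of theorem \ref{theo: mf}}\label{section: proof}

We follow the strategy of \cite{CK}, \cite{P2} and \cite{KPQ}, but we
give a complete argument, for two reasons. We want to allow
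infinite-dimensional morphism spaces. Moreover, the incidence sets
used in that strategy depend on the identification of the end terms
with $FM$ and $FL$, which a lift of orbits does not record;
lemma~\ref{lem: incidence} deals with this point.

\subsection{A formula for $F$-polynomials}

Let $k=\cb$, let $\cat$ be a triangulated category, and let
$T=T_1\oplus\dots\oplus T_n$ be an object with $\cat(T,\Sigma T)=0$.
Put $B=\End(T)$ and $F=\cat(T,?)$. Let $\pr T$ be the full subcategory
of cones of morphisms in $\add T$, and let $\dc$ be formed by the
objects $X$ of $\pr T$ such that $FX$ is finite-dimensional. We assume
the following.
\begin{itemize}
\item[(H1)] The objects of $\pr T$ are finite sums of objects with
local endomorphism rings, and finite-dimensional $B$-modules are
finitely presented.
\item[(H2)] We have $\Sigma^{-1}\dc\subseteq\pr T$.
\item[(H3)] For $X,Y\in\dc$, the space $\cat(X,\Sigma Y)$ is
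finite-dimensional, and there is a bifunctorial perfect pairing
$\cat(X,\Sigma Y)\times\cat(Y,\Sigma X)\to k$.
\end{itemize}
In the situation of section~\ref{ssection: character}, we have
$\dc=\pr T=\cat$ by \cite[proposition 2.1]{KR}, and these conditions
hold. In general, theorem~\ref{theo: precise} applies to $H=F$ and to
any $L,M\in\dc$. Indeed, the right ideal $I$ of (iii) is finitely
generated by (H1), so that $I/I^2$ is finite-dimensional.

When $FX$ is finite-dimensional, put
$\Fp_X=\sum_e\chi(\Gr_eFX)\,y^e\in\mathbb Z[y_1,\dots,y_n]$. For a
triangle \eqref{eq: triangle} with $L,M\in\dc$, recall that
$N_\eps=\Ker Fi$, and put
\[
\Phi(\eps)=y^{\vdim N_\eps}\,\Fp_Y .
\]

\begin{theo}\label{theo: F}
Assume \textup{(H1)--(H3)}, and let $L,M\in\dc$. The function $\Phi$
is constructible on $\pb\cat(L,\Sigma M)$, and for every subspace
$\vc$ of $\cat(L,\Sigma M)$ we have
\[
\chi(\pb\vc)\,\Fp_L\Fp_M=\int_{[\eps]\in\pb\vc}\Phi(\eps)
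+\int_{[\eta]\in\pb\cat(M,\Sigma L)\setminus\pb\vc^\perp}\Phi(\eta).
\]
\end{theo}

For submodules $U\subseteq FL$ and $V\subseteq FM$, let $A(U,V)$ be
the set of those $\eps\in\cat(L,\Sigma M)$ for which some submodule
$E\subseteq FY$ satisfies $(Fp)E=U$ and $(Fi)^{-1}E=V$. Exchanging $L$
and $M$ defines $A(V,U)\subseteq\cat(M,\Sigma L)$. Passing from $E$ to
$E/(Fi)V$, we see that $\eps\in A(U,V)$ if and only if
\begin{equation}\label{eq: criterion}
\begin{gathered}
N_\eps\subseteq V,\text{ and the map }FY/(Fi)V\to FL\text{ sends}\\
\text{some submodule isomorphically onto }U.
\end{gathered}
\end{equation}

\subsection{The incidence set}

\begin{lem}\label{lem: incidence}
The set of triples $(\eps,U,V)$ with $\eps\in A(U,V)$ is
constructible.
\end{lem}

\begin{proof}
Put $T'=T^{\dim FM}$. Every submodule $V$ of $FM$ is the image of $Fv$
for some $v$ in the finite-dimensional space $\cat(T',M)$. Consider
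\[
\eps''=(\eps,\Sigma v):L\oplus\Sigma T'\longrightarrow\Sigma M
\]
and its middle term $Y''$. Since $F\Sigma T'=0$, we have
$F(L\oplus\Sigma T')=FL$ and $K_{\eps''}=K_\eps$. Moreover
$N_{\eps''}=N_\eps+V$. The inclusion of $L$ and the identity of $M$
form a morphism from $\eps$ to $\eps''$. It thus induces an
isomorphism $FY/(Fi)V\simeq FY''$ over $FL$.

Part b) of theorem~\ref{theo: precise}, applied to $L\oplus\Sigma T'$
and $M$, gives maps $p':E\to FL$ which depend constructibly on
$(\eps,v)$ and are isomorphic over $FL$ to $FY''\to FL$. Consider the
tuples $(\eps,v,U,V,E_0)$ such that $N_\eps\subseteq V=\im Fv$, and
such that $E_0$ is a submodule of $E$ which $p'$ sends isomorphically
onto $U$. They form a constructible set. By \eqref{eq: criterion}, the
set in the statement is its projection, and we conclude by Chevalley's
theorem.
\end{proof}

\subsection{Duality}

In the Hom-finite case, the next lemma is a reformulation of
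\cite[proposition 3.3]{P2}, which goes back to~\cite{CK}
and~\cite{P1}.

\begin{lem}\label{lem: duality}
The set $A(U,V)$ is a linear subspace, and $A(V,U)=A(U,V)^\perp$.
\end{lem}

\begin{proof}
A triangle $T'\to T''\to X\to\Sigma T'$ with $T',T''\in\add T$ gives a
projective presentation of $FX$. Two standard facts follow. Every
finitely presented module is of the form $FX$ with $X\in\pr T$. For
such an $X$ and any $X'$, the map $\cat(X,X')\to\Hom_B(FX,FX')$ is
surjective, and its kernel consists of the morphisms factoring through
$\add\Sigma T$.

Lift the inclusion of $U$ to a morphism $Z\to L$ with $Z\in\dc$. By
(H2), there is a triangle $\Sigma T'\to\Sigma T''\to L\to\Sigma^2T'$
with $T',T''\in\add T$, and every morphism from $\add\Sigma T$ to $L$
factors through $\Sigma T''$. Let
$u:\hat U=Z\oplus\Sigma T''\to L$ be the sum of these two morphisms.
Then $\hat U\in\dc$, the map $Fu$ is an isomorphism onto $U$, and a
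morphism $f:X\to L$ with $X\in\pr T$ factors through $u$ as soon as
$\im Ff\subseteq U$.

Choose a triangle
$T_V\xrightarrow{v}M\xrightarrow{q}M_V\to\Sigma T_V$ with
$T_V\in\add T$ and $\im Fv=V$. The map $Fq$ is surjective with kernel
$V$, and $F\Sigma q$ is injective. By the octahedral axiom, $M_V$ lies
in $\add T*\add\Sigma T*\add\Sigma T=\pr T$, hence in $\dc$. Define
$u':\hat V\to M$ and $q':L\to L_U$ in the same way.

\emph{Step 1: $\eps\in A(U,V)$ if and only if $(\Sigma q)\eps u=0$.}
Put $\eps'=(\Sigma q)\eps$, and choose a triangle
$M_V\to Y'\xrightarrow{p'}L\xrightarrow{\eps'}\Sigma M_V$. We have
$K_{\eps'}=K_\eps$ and $C_{\eps'}=FM/(N_\eps+V)$, so that
$FY'\simeq FY/(Fi)V$ over $FL$. The inclusion $N_\eps\subseteq V$
means that $\eps'$ annihilates every morphism from $\add\Sigma T$ to
$L$. If $\eps'u=0$, this inclusion holds and $u=p's$ for some $s$; the
image of $Fs$ is then as in \eqref{eq: criterion}. Conversely, if
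\eqref{eq: criterion} holds, there is an $s:\hat U\to Y'$ with
$F(u-p's)=0$. Then $u-p's$ factors through $\add\Sigma T$, and
$\eps'u=\eps'(u-p's)=0$.

\emph{Step 2: $\eta\in A(V,U)$ if and only if $\eta=(\Sigma u)\eta'q$
for some $\eta':M_V\to\Sigma\hat U$.}
Both $qu'$ and $q'u$ are annihilated by $F$, so they factor through
$\add\Sigma T$. Hence $\Sigma(q'u)\,\eta'\,(qu')$ factors through a
morphism from $\add\Sigma T$ to $\add\Sigma^2T$, and vanishes. By step
1, with $L$ and $M$ exchanged, $(\Sigma u)\eta'q$ lies in $A(V,U)$.

Conversely, let
$L\xrightarrow{i}Y\xrightarrow{p}M\xrightarrow{\eta}\Sigma L$ be a
triangle, and let $E\subseteq FY$ satisfy $(Fp)E=V$ and
$(Fi)^{-1}E=U$. As $FT_V$ is projective, we have $v=p\tilde v$ for
some $\tilde v$ with $\im F\tilde v\subseteq E$. Completing
$(\tilde v,1_M)$ to a morphism of triangles gives $f:M_V\to\Sigma L$
such that $fq=\eta$ and such that $i\,\Sigma^{-1}f$ factors through
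$\tilde v$. Thus $\im F\Sigma^{-1}f\subseteq(Fi)^{-1}E=U$. By (H2),
the object $\Sigma^{-1}M_V$ lies in $\pr T$, so $\Sigma^{-1}f$ factors
through $u$.

By (H3), the linear maps $\eps\mapsto(\Sigma q)\eps u$ and
$\eta'\mapsto(\Sigma u)\eta'q$ are transposes of each other. The image
of the second is therefore the orthogonal of the kernel of the first.
\end{proof}

\subsection{Integration}

Let $\mathcal G$ be the variety of all pairs $(U,V)$, and put
$\omega(U,V)=y^{\vdim U+\vdim V}$, so that
$\int_{\mathcal G}\omega=\Fp_L\Fp_M$. Fix a triangle
\eqref{eq: triangle}, and consider the constructible map
$E\mapsto((Fp)E,(Fi)^{-1}E)$ on the submodules of $FY$. As observed by
Caldero and Chapoton~\cite{CC} (see \cite[lemma 3.2]{P2}), its
non-empty fibres are affine spaces: they parametrize the $B$-linear
sections of $(Fp)^{-1}U/(Fi)V\to U$. Moreover
$\vdim E+\vdim N_\eps=\vdim U+\vdim V$. Using lemma~\ref{lem: duality}
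for the second equality, we obtain
\[
\Phi(\eps)=\int_{\{(U,V)\,\mid\,\eps\in A(U,V)\}}\omega,\qquad
\Phi(\eta)=\int_{\{(U,V)\,\mid\,\eta\in A(U,V)^\perp\}}\omega
\]
for $\eps\in\cat(L,\Sigma M)$ and $\eta\in\cat(M,\Sigma L)$. These
functions are invariant under non-zero scalars. By
lemma~\ref{lem: incidence}, applied to $(L,M)$ and to $(M,L)$, they
are constructible, and we may exchange the order of integration. The
right hand side in theorem~\ref{theo: F} becomes the integral over
$\mathcal G$ of the product of $\omega$ with
\[
\chi\big(\pb(\vc\cap A)\big)
+\chi\big(\pb A^\perp\setminus\pb\vc^\perp\big)
=\dim(\vc\cap A)+\dim A^\perp-\dim(\vc+A)^\perp=\dim\vc,
\]
where $A=A(U,V)$. This proves theorem~\ref{theo: F}.

In the situation of theorem~\ref{theo: mf}, equality
\eqref{eq: coind} reads
\[
X_{\mt(\eps)}=x^{-\coind(L\oplus M)}\,\Phi(\eps)\big|_{y=\hat y},
\]
and likewise for $\eta$. Theorem~\ref{theo: mf} follows by
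substituting $\hat y$ for $y$ in theorem~\ref{theo: F} and multiplying
by $x^{-\coind(L\oplus M)}$. \qed

\begin{remark}\label{rem: characteristic}
Formula \eqref{eq: mf} fails in characteristic $2$, with $\chi$ the
$\ell$-adic Euler characteristic. In the cluster category of coherent
sheaves on $\pb^1$, take $T=\mathcal O\oplus\mathcal O(1)$,
$L=\mathcal O(-4)$ and $M=\mathcal O$. Then $\cat(L,\Sigma M)$ is the
space of quadratic forms in two variables $a,b$, and $\mt(\eps)$ is
the structure sheaf of the divisor of $\eps$. For $\eta\neq0$, the
middle term is $\mathcal O(-1)\oplus\mathcal O(-3)$ if the pencil
$\eta^\perp$ has a base point, and $\mathcal O(-2)^2$ otherwise. The
pencils $\langle a^2,b^2\rangle$ and $\langle a^2+ab,b^2\rangle$ have
no base point, so they give the same left hand side and the same
second integral. Their first integrals are $2X_1$ and $X_1+X_2$, where
$X_1$ is the character of a double point and $X_2$ that of two
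distinct points. But $X_1\neq X_2$, since the corresponding Kronecker
modules have respectively one and two submodules of dimension vector
$(1,1)$, while their other Grassmannians agree.
\end{remark}

\section{Other cluster characters}\label{section: other}

\subsection{Plamondon's cluster character}

Let $(Q,W)$ be a finite quiver with potential over $\cb$, not assumed
to be Jacobi-finite. Let $\Gamma$ be its complete Ginzburg dg algebra,
with derived category $\mathsf D$, and let $\cat$ be the idempotent
completion of $\per\Gamma/\mathsf D_{\mathrm{fd}}$. Put
$T=\Sigma^{-1}\Gamma$. We use the following results from
\cite[sections 2 and 3]{Pl}.
\begin{itemize}
\item The object $\Gamma$ is rigid in $\cat$, and $B$ is the complete
Jacobian algebra. The category $\pr\Gamma$ is Krull--Schmidt, and the
quotient functor induces an equivalence from
$\mathcal F=\per\Gamma\cap\mathsf D_{\leq0}\cap{}^\perp\mathsf D_{\leq-2}$
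onto it.
\item We have $\mathsf D_{\mathrm{fd}}\subseteq\per\Gamma$. For
$Z\in\mathsf D_{\mathrm{fd}}$ and $N\in\mathsf D$, the dual of
$\Hom(Z,N)$ is $\Hom(N,\Sigma^3Z)$.
\item The objects $X$ of $\pr T\cap\pr\Sigma T$ with $FX$
finite-dimensional form an extension-closed subcategory $\dc'$. It
carries a bifunctorial non-degenerate pairing
$\cat(X,\Sigma Y)\times\cat(Y,\Sigma X)\to\cb$.
\item The character of $M\in\dc'$ is
$X'_M=x^{\ind M}\sum_e\chi(\Gr_eFM)\,x^{-\iota(e)}$, where $\ind$ is
the index with respect to $\Gamma$ and $\iota$ is additive. Every
triangle \eqref{eq: triangle} in $\dc'$ satisfies
$\ind Y=\ind(L\oplus M)-\iota(\vdim\Ker Fi)$.
\end{itemize}

\begin{theo}\label{theo: infinite}
For all $L,M\in\dc'$, the function $[\eps]\mapsto X'_{\mt(\eps)}$ is
constructible on $\pb\cat(L,\Sigma M)$, and formula \eqref{eq: mf}
holds for $X'$ and for every subspace $\vc$ of $\cat(L,\Sigma M)$.
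\end{theo}

\begin{proof}
Condition (H1) holds, because the simple $B$-modules are finitely
presented. For (H2), we recall the truncation argument of~\cite{A}.
Let $X\in\mathcal F$ be such that $H^0X=\cat(\Gamma,X)$ is
finite-dimensional. The triangle
$\Sigma^{-1}H^0X\to\tau_{\leq-1}X\to X\to H^0X$ shows that
$\tau_{\leq-1}X$ is perfect and is isomorphic to $X$ in $\cat$. For
$N\in\mathsf D_{\leq-3}$, we have $\Hom(X,N)=0$, and the dual of
$\Hom(\Sigma^{-1}H^0X,N)$ is $\Hom(N,\Sigma^2H^0X)=0$. Hence
$\tau_{\leq-1}X\in\Sigma\mathcal F$. This gives (H2), and shows that
$\dc=\dc'$.

For (H3), it remains to see that $\cat(X,\Sigma Y)$ is
finite-dimensional for $X,Y\in\dc$. By (H2), there is a triangle
$\Sigma T'\to\Sigma T''\to X\to\Sigma^2T'$ with $T',T''\in\add T$. The
space $\cat(\Sigma T'',\Sigma Y)$ is finite-dimensional, and the
morphisms $X\to\Sigma Y$ vanishing on $\Sigma T''$ factor through
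$\add\Sigma^2T$. By (H2) for $Y$, they all factor through one morphism
$\Sigma^2T'''\to\Sigma Y$ with $T'''\in\add T$. Finally,
$\cat(X,\Sigma^2T''')$ embeds in the dual of the finite-dimensional
space $\cat(T''',X)$.

We may therefore apply theorem~\ref{theo: F}. We conclude by
substituting $x^{-\iota(e)}$ for $y^e$ and multiplying by
$x^{\ind(L\oplus M)}$.
\end{proof}

\subsection{Frobenius extriangulated categories}

Let $\mathcal E$ be a Hom-finite, Krull--Schmidt, 2-Calabi--Yau
Frobenius extriangulated category over $\cb$, with a basic cluster
tilting object $T$. Its stable category $\cat$ is as in
section~\ref{ssection: character}. The character of Wang, Wei and
Zhang~\cite{WWZ} is
\[
X''_M=x^{\ind M}\sum_e\chi(\Gr_eF\Sigma M)\,x^{-\kappa(e)},
\]
where $\kappa$ is additive. By \cite[proposition 3.7]{WWZ}, every
conflation $M\to Y\xrightarrow{p}L$ satisfies
$\ind Y=\ind(L\oplus M)-\kappa(\vdim\Coker Fp)$.

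\begin{cor}
Formula \eqref{eq: mf} holds for $X''$, for all $L,M\in\mathcal E$ and
every subspace $\vc$ of $\mathbb E(L,M)=\cat(L,\Sigma M)$, the middle
terms being taken in $\mathcal E$. In other words, the main theorem
of~\cite{DXZ} holds without its constructibility hypothesis.
\end{cor}

\begin{proof}
Apply theorem~\ref{theo: F} to $\Sigma L$ and $\Sigma M$ in $\cat$.
Since $N_{\Sigma\eps}=\im F\eps\simeq\Coker Fp$, it is enough to
substitute $x^{-\kappa(e)}$ for $y^e$ and to multiply by
$x^{\ind(L\oplus M)}$.
\end{proof}

\end{document}
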